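\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}

\title[Strings of resonances in even dimensions]{Strings of resonances for Schr\"odinger operators in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Christiansen's lower bound on the number of resonances of a Schr\"odinger operator on $\Real^d$, $d$ even, with a nontrivial, bounded, compactly supported, real-valued potential. The proof improves the bound and needs no extra hypothesis when $d=4$. It finds strings of resonances which approach $0$ along distant sheets of the logarithmic cover, one for each of infinitely many edges of a Newton polygon.
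\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a direct proof that $-\Delta+V$ has infinitely many resonances when the dimension $d$ is even and $V\in L^\infty_c(\Real^d;\Real)$ is nontrivial. This fact, together with a lower bound on the counting function, is the main result of Christiansen's paper \cite{chr}, where an additional hypothesis at zero energy is imposed if $d=4$.

For $0<\arg\lambda<\pi$ write $R_V(\lambda)=(-\Delta+V-\lambda^2)^{-1}$. As a map $L^2_c(\Real^d)\to L^2_{\rm loc}(\Real^d)$, this operator continues meromorphically to the logarithmic cover $\Lambda$ of $\Complex\setminus\{0\}$, and its poles are called resonances. Let $N(r)$ be the number of {\em distinct} resonances satisfying $1/r<|\lambda|<r$ and $|\arg\lambda|<\log r$. Counting with multiplicity can only increase this number.

\begin{thm}\label{thm:count}
Let $d\geq2$ be even, and let $V\in L^\infty_c(\Real^d;\Real)$, $V\not\equiv0$. Then
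$$\lim_{r\to\infty}\frac{N(r)}{\log r}=\infty.$$
In particular, $-\Delta+V$ has infinitely many resonances, and for every $\epsilon>0$ we have $\limsup_{r\to\infty}N(r)/(\log r)^{1-\epsilon}=\infty$.
\end{thm}

The last sentence contains \cite[Theorem 1.1]{chr}. For smooth potentials, S\'a Barreto \cite{sb} ($d\geq4$) and Chen \cite{chen} ($d=2$) had shown that $N(r)(\log\log r)^p/\log r$ is unbounded for each $p>1$; this too follows from Theorem \ref{thm:count}. Far larger lower bounds hold for potentials of fixed sign \cite{chsign} and for generic potentials \cite{ch-hi,cun}. On the other hand, a complex-valued potential may have no resonances on $\Lambda$ at all \cite{chex,iso}.

We deduce Theorem \ref{thm:count} from the following result, which locates the resonances being counted.

\begin{thm}\label{thm:strings}
Let $d$ and $V$ be as in Theorem \ref{thm:count}. There are arbitrarily large $s>0$ for which one can find $c\in\Complex$ and a sequence of resonances $\lambda_k\in\Lambda$ with
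\begin{equation}\label{eq:string}
\log\lambda_k=\frac{i\pi k}{s}-\frac{\log k}{2s}+c+o(1)\quad\text{as }k\to\infty.
\end{equation}
\end{thm}

The proof in \cite{chr} is by contradiction. High and low energy asymptotics of the scattering phase, combined with a canonical product factorization, show that a potential with few resonances has $\det S\equiv1$, where $S$ is the scattering matrix. The heat trace theorem of Smith and Zworski \cite{sm-zw} then makes $V$ smooth, and the heat coefficients finish the argument, with further work if $d=2$ or $4$. The same steps yield the inverse results of \cite{chr}, which we do not discuss.

None of these tools is needed here. We regard $\zeta=\lambda^2$ and $w=2\log\lambda-i\pi$ as independent variables and detect resonances with a Fredholm determinant $D(\zeta,w)$. This function is not a polynomial in $w$, and its coefficients vanish at $\zeta=0$ to superlinearly growing order. Its Newton polygon therefore has arbitrarily steep edges, and Hurwitz's theorem turns each of these into a string \eqref{eq:string}.

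Several ingredients have precedents. The function $D$ is a variant of the determinants which Christiansen and Hislop \cite{ch-hi} attach to the sheets of $\Lambda$, with the sheet number replaced by a complex variable. The dependence on the sheet number is also exploited in \cite[Sections 7 and 9]{chr}. Separating $\log\lambda$ from single-valued functions of the energy is familiar from two-dimensional effective range theory; see \cite{r-e}. The recovery of $\hat V$ at high energy in Section \ref{s:high} is the classical Born limit \cite{fad}. Newton polygons are used to describe strings of resonances of delta potentials on the line in \cite{dmw,brady}, and equations of Lambert type for resonances near $0$ in dimension two appear in \cite{cdg}.

\subsection{Notational conventions}
From now on $d$ and $V$ are as in Theorem \ref{thm:count}. We fix an open ball $\Omega$ containing the support of $V$, and operators act on $L^2(\Omega)$ unless stated otherwise. The letter $C$ denotes various positive constants, and $\hat V(\xi)=\int e^{-ix\cdot\xi}V(x)\,dx$.

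We use the following standard facts about a trace class operator $T$ with eigenvalues $t_j$ and singular values $\sigma_j(T)$; see \cite[Chapter 3]{simon}. The determinant $\det(I+T)=\prod(1+t_j)$ is holomorphic in $T$ and satisfies $|\det(I+T)|\leq\prod(1+\sigma_j(T))$. Also, $\det(I+T_1T_2)=\det(I+T_2T_1)$ for Hilbert--Schmidt operators $T_1$, $T_2$.

\subsection{Organization of the paper}
Section \ref{s:det} constructs $D$. Its two properties are proved in Sections \ref{s:high} and \ref{s:zero}, and Section \ref{s:proofs} derives the theorems from them.

\section{Resonances and a determinant in two variables}\label{s:det}

Set $K(\lambda)=1_\Omega R_0(\lambda)1_\Omega$. The first lemma collects classical properties of the free resolvent.

\begin{lemma}\label{l:free}
For $\lambda\in\Lambda$,
\begin{equation}\label{eq:split}
K(\lambda)=A(\lambda^2)-(2\log\lambda-i\pi)B(\lambda^2),
\end{equation}
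where $A$ and $B$ have the following properties.
\begin{enumerate}
\item $A$ is entire with values in the compact operators. $B$ is entire with values in the trace class, and each Taylor coefficient of $B$ at $0$ has finite rank.
\item For $\lambda>0$, $B(\lambda^2)=\Gamma_\lambda^*\Gamma_\lambda$, where $\Gamma_\lambda:L^2(\Omega)\to L^2(\Sphere^{d-1})$ has kernel $\gamma_\lambda e^{-i\lambda\omega\cdot x}$ and $\gamma_\lambda>0$ is a constant.
\item For $\lambda>0$, $A(\lambda^2)$ is self-adjoint, and $\|A(\lambda^2)\|\to0$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\nu=d/2-1$ and $\rho=|x-y|$, the kernel of $R_0(\lambda)$ is
$$\frac i4\Big(\frac{\lambda}{2\pi\rho}\Big)^{\nu}\big(J_\nu(\lambda\rho)+iY_\nu(\lambda\rho)\big).$$
Since $\nu$ is an integer, the series \cite[10.2.2 and 10.8.1]{dlmf} have the form
$$J_\nu(t)=t^\nu f(t^2),\qquad Y_\nu(t)=\tfrac2\pi J_\nu(t)\log t+t^{-\nu}g(t^2),$$
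where $f$ and $g$ are entire and real on $\Real$. This gives \eqref{eq:split}, with $B(\zeta)$ and $A(\zeta)$ having the kernels
$$b=\tfrac12(2\pi)^{-d/2}\zeta^\nu f(\zeta\rho^2),\qquad a=-2b\log\rho-\tfrac14(2\pi)^{-\nu}\rho^{2-d}g(\zeta\rho^2).$$
Expand $f$ and $g$ in power series. The Taylor coefficients of $A$ have weakly singular kernels, so are compact, and by Schur's test the series converges in norm for every $\zeta$. The Taylor coefficients of $B$ have polynomial kernels, so have finite rank. Moreover, the formula for the Fourier transform of the surface measure on $\Sphere^{d-1}$ shows that $B(\lambda^2)$ has kernel
$$\tfrac12(2\pi)^{-d}\lambda^{d-2}\int_{\Sphere^{d-1}}e^{i\lambda\omega\cdot x}e^{-i\lambda\omega\cdot y}\,d\omega .$$
As an integral of rank one operators, this even function of $\lambda\in\Complex$ is entire in the trace norm. We have proved (1) and (2).

For (3), recall the usual proof that $\|K(\lambda)\|\leq C/\lambda$ for $\lambda>0$. If $0<\arg\lambda<\pi$, then
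$$\lambda K(\lambda)=i\int_0^\infty e^{i\lambda t}\,1_\Omega\cos(t\sqrt{-\Delta})1_\Omega\,dt.$$
The operator $1_\Omega\cos(t\sqrt{-\Delta})1_\Omega$ has norm at most $1$. For $t>2\operatorname{diam}\Omega$ its kernel is a constant multiple of $\partial_t(t^2-\rho^2)^{-(d-1)/2}=O(t^{-d})$. Thus $\|\lambda K(\lambda)\|\leq C$, and by continuity this holds for $\lambda>0$ as well. For $\lambda>0$ the kernels $a$ and $b$ are real and symmetric, so $A(\lambda^2)$ and $B(\lambda^2)$ are self-adjoint. The imaginary and real parts of $K(\lambda)$ are then $\pi B(\lambda^2)$ and $A(\lambda^2)-2(\log\lambda)B(\lambda^2)$. Both are $O(1/\lambda)$ in norm, whence $\|A(\lambda^2)\|=O(\lambda^{-1}\log\lambda)$ as $\lambda\to\infty$.
\end{proof}

By (1), (3), and the analytic Fredholm theorem, $I+VA(\zeta)$ is invertible outside a discrete set $Z\subset\Complex$, and its inverse is meromorphic on $\Complex$. For $\zeta\notin Z$ and $w\in\Complex$ define
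$$W(\zeta)=(I+VA(\zeta))^{-1}V,\qquad D(\zeta,w)=\det\big(I-wW(\zeta)B(\zeta)\big).$$
The function $D$ is holomorphic on $(\Complex\setminus Z)\times\Complex$.

\begin{lemma}\label{l:zeros}
If $\lambda\in\Lambda$, $\lambda^2\notin Z$, and $D(\lambda^2,2\log\lambda-i\pi)=0$, then $\lambda$ is a resonance.
\end{lemma}

\begin{proof}
With $\zeta=\lambda^2$ and $w=2\log\lambda-i\pi$, the operator
$$I+VK(\lambda)=(I+VA(\zeta))\big(I-wW(\zeta)B(\zeta)\big)$$
has a nontrivial null space. But the resolvent identity $(I-VR_V)(I+VK)=I$ on $L^2(\Omega)$ continues to $\Lambda$, and shows that $I+VK$ is injective wherever $R_V$ is holomorphic.
\end{proof}

Fix $\delta\in(0,1)$ so that $Z$ does not meet $\{0<|\zeta|\leq\delta\}$. For such $\zeta$ and all $w\in\Complex$ there is an absolutely convergent Laurent expansion
\begin{equation}\label{eq:laurent}
D(\zeta,w)=\sum_{m\in\Integers,\;n\geq0}a_{mn}\zeta^mw^n .
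\end{equation}
The next two sections describe the set of exponents $E=\{(m,n):a_{mn}\neq0\}$.

\section{High energy behavior of the determinant}\label{s:high}

The following lemma is the only step which requires $V$ to be real-valued and nontrivial.

\begin{lemma}\label{l:unbounded}
The exponent $n$ is unbounded on $E$.
\end{lemma}

\begin{proof}
Suppose that $n<L$ on $E$ for some positive integer $L$. By analytic continuation, $D(\zeta,\cdot)$ is a polynomial of degree less than $L$ for every $\zeta$ in the connected set $\Complex\setminus Z$. For large $\lambda>0$, Lemma \ref{l:free} shows that $W(\lambda^2)=\sum_{j\geq0}(-VA(\lambda^2))^jV$ is self-adjoint and that
$$D(\lambda^2,w)=\det\big(I-w\Gamma_\lambda W(\lambda^2)\Gamma_\lambda^*\big).$$
Hence the self-adjoint operator $\Gamma_\lambda W(\lambda^2)\Gamma_\lambda^*$ has rank less than $L$. Its kernel is the continuous function $\gamma_\lambda^2\langle W(\lambda^2)e_{\lambda\theta},e_{\lambda\omega}\rangle$ of $\omega,\theta\in\Sphere^{d-1}$, where $e_p(x)=e^{ip\cdot x}$. It follows that the matrix
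\begin{equation}\label{eq:matrix}
\big(\langle W(\lambda^2)e_{q_l},e_{p_j}\rangle\big)_{j,l=1}^L
\end{equation}
is singular whenever all the vectors $p_j,q_l\in\Real^d$ have length $\lambda$.

Choose $\xi$ with $\hat V(\xi)\neq0$ and a unit vector $v\perp\xi$. Applying $L$ suitable rotations close to the identity, we obtain pairs $v_j\perp\xi_j$ such that $v_1,\dots,v_L$ are distinct unit vectors, $|\xi_j|=|\xi|$, and $\hat V(\xi_j)\neq0$. The vectors
$$p_j=\tau v_j+\xi_j/2,\qquad q_j=\tau v_j-\xi_j/2,\qquad\text{where }\tau=(\lambda^2-|\xi|^2/4)^{1/2},$$
have length $\lambda$. As $\lambda\to\infty$ we have $\|W(\lambda^2)-V\|\to0$, so the entries of \eqref{eq:matrix} are $\hat V(p_j-q_l)+o(1)$. Here $p_j-q_j=\xi_j$, while $|p_j-q_l|\to\infty$ if $j\neq l$. By the Riemann--Lebesgue lemma, \eqref{eq:matrix} converges to the invertible diagonal matrix with entries $\hat V(\xi_j)$. This is a contradiction.
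\end{proof}

\section{The determinant near $\zeta=0$}\label{s:zero}

All we need to know about zero energy is that $W$ has at worst a pole there. Thus it does not matter whether $0$ is an eigenvalue or a resonance.

\begin{lemma}\label{l:finite}
For every $s>0$ and $\kappa\in\Real$, only finitely many $(m,n)\in E$ satisfy $m-sn\leq\kappa$.
\end{lemma}

\begin{proof}
Fix an integer $s'\geq s+1$. Each Laurent coefficient of $WB$ at $0$ is a finite sum of products of a bounded operator and a Taylor coefficient of $B$, and so has finite rank. Write $\zeta^{-s'}W(\zeta)B(\zeta)=X(\zeta)+Y(\zeta)$, where $X$ is the principal part at $0$. There are integers $L,\beta\geq0$ so that for $0<|\zeta|\leq\delta$,
$$\operatorname{rank}X(\zeta)\leq L,\qquad\|X(\zeta)\|\leq C|\zeta|^{-\beta},\qquad\|Y(\zeta)\|_{\tr}\leq C.$$
Since $\sigma_{L+j}(X+Y)\leq\sigma_j(Y)$, on the torus $|\zeta|=t\leq\delta$, $|w|=t^{-s'}$ we have
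$$|D(\zeta,w)|\leq\prod_j\big(1+\sigma_j(X+Y)\big)\leq(1+\|X+Y\|)^Le^{\|Y\|_{\tr}}\leq Ct^{-\beta L}.$$
Cauchy's estimate gives $|a_{mn}|t^{m-s'n}\leq Ct^{-\beta L}$. Letting $t\downarrow0$, we find that $m-s'n\geq-\beta L$ on $E$. If in addition $m-sn\leq\kappa$, then $0\leq n\leq\kappa+\beta L$ and $-\beta L\leq m\leq\kappa+sn$.
\end{proof}

In particular, for each $s>0$ the function $m-sn$ attains its minimum over $E$, and does so on a finite set. The next lemma says that the Newton polygon of $D$ has arbitrarily steep edges.

\begin{lemma}\label{l:edge}
There are arbitrarily large $s$ for which $m-sn$ attains its minimum over $E$ at more than one point.
\end{lemma}

\begin{proof}
Given $s_0>0$, let $(m_0,n_0)$ minimize $m-s_0n$ over $E$. Consider the quotients $(m-m_0)/(n-n_0)$ with $(m,n)\in E$ and $n>n_0$. Such quotients exist by Lemma \ref{l:unbounded}, they are all at least $s_0$, and by Lemma \ref{l:finite} only finitely many lie below any given bound. Let $s\geq s_0$ be the smallest. Then $m-m_0\geq s(n-n_0)$ throughout $E$: for $n>n_0$ by the choice of $s$, and for $n\leq n_0$ because $m-m_0\geq s_0(n-n_0)\geq s(n-n_0)$. Equality holds at $(m_0,n_0)$ and at some point with $n>n_0$.
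\end{proof}

\section{Proofs of Theorems \ref{thm:strings} and \ref{thm:count}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:strings}]
Take $s$ as in Lemma \ref{l:edge}, and set
$$\mu=\min_E\,(m-sn),\qquad P(u)=\sum_{m-sn=\mu}a_{mn}u^n .$$
The polynomial $P$ has at least two nonzero terms of different degrees. It therefore has a nonzero root, which we write as $e^{sh_0}$.

For $\Re z\leq\log\delta$ put $F(z)=e^{-\mu z}D(e^z,z-i\pi)$. By Lemma \ref{l:zeros}, if $F(z)=0$, then the point of $\Lambda$ with $\log\lambda=z/2$ is a resonance. In terms of $u=(z-i\pi)e^{sz}$, the expansion \eqref{eq:laurent} reads
$$F(z)=P(u)+\sum_{m-sn>\mu}a_{mn}u^ne^{(m-sn-\mu)z}.$$
If $|u|\leq R$, the last sum is bounded in absolute value by
$$\sum_{m-sn>\mu}|a_{mn}|R^ne^{(m-sn-\mu)\Re z}.$$
This series is finite when $\Re z=\log\delta$, because \eqref{eq:laurent} converges absolutely at $(\delta,R\delta^{-s})$. By dominated convergence it tends to $0$ as $\Re z\to-\infty$.

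Now for positive integers $k$ set
$$z_k=\frac{2\pi ik}{s}-\frac1s\log\frac{2\pi ik}{s},$$
using the principal branch of the logarithm. Then $\Re z_k\to-\infty$ and $e^{sz_k}=s/(2\pi ik)$, so at $z=z_k+h$ we have $u\to e^{sh}$ as $k\to\infty$, locally uniformly in $h\in\Complex$. Consequently
$$F(z_k+h)\to P(e^{sh})\quad\text{locally uniformly in }h.$$
The limit vanishes at $h_0$ but is not identically zero. By Hurwitz's theorem, for all large $k$ the function $F$ has a zero $z_k+h_k$, with $h_k\to h_0$. The resonances defined by $\log\lambda_k=(z_k+h_k)/2$ satisfy \eqref{eq:string}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $s$ and $\lambda_k$ be as in Theorem \ref{thm:strings}. Since $\arg\lambda_{k+1}-\arg\lambda_k\to\pi/s$, the $\lambda_k$ are distinct for large $k$. Moreover, for large $k$,
$$\big|\log|\lambda_k|\big|\leq|\arg\lambda_k|\leq\pi k/s+C.$$
Hence, with finitely many exceptions independent of $r$, every $\lambda_k$ with $\pi k/s+C<\log r$ is counted by $N(r)$. This shows that $\liminf_{r\to\infty}N(r)/\log r\geq s/\pi$, and $s$ may be taken as large as we please.
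\end{proof}

\end{document}
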